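# Isomonodromy deformations of an irregular system at coalescing eigenvalues: monodromy invariants, a criterion for holomorphy, the order of the tau function and the sixth Painlevé equation

Claude

*Autonomous unpublished manuscript*

**Abstract:** Degano and Guzzetti expressed the invariants $p_{jk}$ of the sixth Painlevé equation through the Stokes matrices of a $3\times3$ irregular system. They allowed eigenvalues to coalesce, assuming that the residue matrix is holomorphic at the coalescence and satisfies certain vanishing conditions. We extend their formula to every dimension and every word in the monodromy matrices, and then determine from the monodromy data when their assumption holds. If one group of eigenvalues, of any size, coalesces, the assumption holds at generic coalescence points if and only if the corresponding Stokes entries vanish and the data are semistable. This criterion fails for every coalescence pattern with two or more groups. When the Stokes entries vanish and semistability fails, we compute the exact order of the zero of the tau function. We apply the results to Painlevé VI and to Dubrovin–Frobenius manifolds.

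## 1 Introduction

The sixth Painlevé equation PVI governs the isomonodromy deformations of a $2\times2$ Fuchsian system with poles $u_1,u_2,u_3,\infty$ and exponents $\pm\theta_k/2$, $k=1,2,3,\infty$. By [Ha, Maz], it is also the case $n=3$ of the equations

$$\partial_kV=[V_k,V],\qquad (V_k)_{ij}=\frac{V_{ij}(\delta_{ik}-\delta_{jk})}{u_i-u_j},\qquad (V_k)_{ii}=0,\tag{1.1}$$

for an $n\times n$ matrix $V(u)$, where $\partial_k=\partial/\partial u_k$. These are the integrability conditions of

$$\frac{\partial Y}{\partial z}=\Big(U+\frac Vz\Big)Y,\qquad \partial_kY=(zE_k+V_k)Y,\qquad U={\rm diag}(u_1,\dots,u_n),\quad E_k=\partial_kU.\tag{1.2}$$

The matrix $\Theta={\rm diag}(\theta_1,\dots,\theta_n):=-{\rm diag}\,V$ is constant.

For $n=3$, Degano and Guzzetti [DG, Theorem 3.1] related the monodromy matrices $\mathcal M_k$ of the Fuchsian system to the Stokes matrices of (1.2):

$$p_{jk}={\rm tr}(\mathcal M_j\mathcal M_k)=2\cos\pi(\theta_j-\theta_k)-e^{i\pi(\theta_j-\theta_k)}(\mathbb S_1)_{jk}(\mathbb S_2^{-1})_{kj}.\tag{1.3}$$

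Here $j$ precedes $k$ in the order that makes $\mathbb S_1$ upper triangular. Their theorem includes the case where $u$ varies near a stratum $\Sigma$ on which some of the $u_j$ coincide, under the following hypothesis.

**(R)** $V$ and all quotients $V_{jk}/(u_j-u_k)$, $j\ne k$, continue holomorphically to a point of $\Sigma$.

They then find which Taylor solutions of PVI satisfy (R), by examining the expansions one at a time.

By Theorem 1.1 of Cotti, Dubrovin and Guzzetti [CDG], (R) implies

**(S)** $(\mathbb S_1)_{jk}=(\mathbb S_2)_{jk}=0$ whenever $j\neq k$ and $u_j=u_k$ on $\Sigma$.

In the other direction, [CDG, Theorem 1.2] shows that (S) excludes branching at the coalescence locus. It does not give (R). For example, the constant solution $V=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ has trivial Stokes matrices. Sabbah [Sa] and Cotti [Co] construct solutions satisfying (R), starting from a system already given at a point of $\Sigma$. Tang and Xu [TX] describe the boundary behaviour of a generic class of solutions, in which the real parts of the limiting exponents differ by less than $1$. To our knowledge, no criterion for (R) in terms of the monodromy data of an arbitrary solution has been published.

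### Results

**(1) Theorem 2.1** extends (1.3) to every $n$, to Fuchsian systems of any size with residues of rank at most one, and to the trace of every word. There is no condition on the spectrum of $V$, and the coalescent case needs only (S). This part is a short deduction from the Laplace transform of [BJL]. Related descriptions of Stokes matrices are in [Bo, DHMS, Gu].

**(2) Theorem 3.1** is the main result. We attach an integer degree to each subspace of $\mathbb C^n$ that is invariant under the data at $z=\infty$, and call the data semistable if no degree is positive. If a single group of eigenvalues coalesces, then

$$\text{(R)}\iff\text{(S) and semistability}.$$

If moreover no two $\theta_j$ in the group differ by an integer, then (R) $\iff$ (S). For every pattern with two or more coalescing groups, both equivalences fail for some $V$. On such strata we prove the criterion under an explicit condition on invariant subspaces. We give no criterion when that condition fails.

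**(3) Theorem 4.1** describes the solutions which satisfy (S) but not (R), by giving the exact order of the tau function along $\Sigma$. On $u_1=u_2$ it yields

$$\lim_{u_1-u_2\to0}V_{12}V_{21}=\kappa\,(\kappa+|\theta_1-\theta_2|),$$

where $\kappa$ is the largest degree of an invariant subspace.

**(4)** In Section 5 we find all parameters of PVI for which (R) and (S) are equivalent, and we treat skew-symmetric $V$ in any dimension.

The use of vector bundles and of their jumping divisor goes back to Malgrange [Mal]. The necessity of semistability in Riemann–Hilbert problems is classical, see [BMM]. Generic bundles in isomonodromic families were studied in rank two in [He] and in higher genus in [BHH]. The tau functions with shifted exponents are those of Jimbo and Miwa [JM]. We rederive the properties we need, because we use them on the coalescence locus.

## 2 Monodromy invariants and Stokes matrices

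Fix $u^c\in\mathbb C^n$. A **cluster** is a maximal set of indices with the same value of $u_j^c$. An index is **simple** if it forms a cluster by itself. Choose $\omega\in\mathbb R$ such that $\Re\, e^{i\omega}(u_j^c-u_k^c)\ne0$ whenever $u_j^c\ne u_k^c$, and write $j\prec k$ if this number is negative. Let $\mathbb D$ be a polydisc centred at $u^c$ on whose closure these inequalities persist, and put

$$\Sigma=\{u\in\mathbb D:\ u_j=u_k\text{ whenever }u^c_j=u^c_k\}.$$

For small $\varepsilon>0$ we use the sectors

$$\mathcal S_\nu:\quad\omega+(\nu-2)\pi-\varepsilon<\arg z<\omega+(\nu-1)\pi+\varepsilon,\qquad\nu=1,2,3.$$

Let $V$ be a solution of (1.1), holomorphic near a point $u^0\in\mathbb D$ at which the numbers $\Re\,e^{i\omega}u_j^0$ are distinct. The canonical solutions and the constant Stokes matrices are defined by

$$Y_\nu z^{\Theta}e^{-zU}\sim\widehat Y=I+F_1z^{-1}+\cdots\ \text{ in }\mathcal S_\nu,\qquad Y_{\nu+1}=Y_\nu\mathbb S_\nu.\tag{2.1}$$

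In (R) we allow analytic continuation along any path in $\mathbb D$.

Write $V(u^0)=-PQ$ in any way, with $P$ of size $n\times r$ and $Q$ of size $r\times n$, and consider

$$\frac{dX}{d\lambda}=\sum_{k=1}^n\frac{QE_kP}{\lambda-u^0_k}\,X.\tag{2.2}$$

Every Fuchsian system whose finite residues have rank at most one is of this form. Cut the $\lambda$-plane from the poles in the direction $3\pi/2-\omega$. Let $X\mapsto XM_k$ be the monodromy of a fundamental matrix along the positive loop around $u^0_k$ that crosses only the $k$-th cut.

**Theorem 2.1.** *Put $T=e^{2\pi i\Theta}\mathbb S_1-\mathbb S_2^{-1}$. For every $m\geq1$ and all $j_1,\dots,j_m$,*

$${\rm tr}\big[(M_{j_1}-I)\cdots(M_{j_m}-I)\big]=T_{j_1j_2}T_{j_2j_3}\cdots T_{j_mj_1}.\tag{2.3}$$

*Proof.* First take $Q=I$, so that the residues are $-E_kV$. Suppose that $V$ has no integer eigenvalue and no integer diagonal entry, and put $a_k=e^{2\pi i\theta_k}-1$. The result of [BJL], in the form recalled in [DG, Section 3], gives a fundamental matrix $(\Psi_1|\cdots|\Psi_n)$ on which the $j$-th loop acts by

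$$\Psi_k\mapsto\Psi_k+a_jc_{jk}\Psi_j,\qquad a_kc_{jk}=e^{2\pi i(\theta_k-\theta_j)}T_{jk}.$$

Thus only the $j$-th row of $M_j-I$ is non-zero. The trace is the cyclic product of the $a_jc_{jk}$, which equals that of the $T_{jk}$. At fixed $u^0$, both the monodromy and the Stokes matrices depend holomorphically on $V$. Hence (2.3) holds for every $V$ when $Q=I$.

For a general factorization, $\Psi\mapsto Q\Psi$ maps solutions of the preceding system to solutions of (2.2), and commutes with monodromy. Its kernel consists of constant solutions. Its image consists of all solutions with values in ${\rm Im}\,Q$, and every solution of (2.2) is constant modulo ${\rm Im}\,Q$. So each $M_k-I$ acts as zero on the kernel and on the cokernel. The left side of (2.3) is therefore the same for the two systems. $\square$

The monodromy group lies in the algebra generated by $I$ and the $M_k-I$, so (2.3) gives its whole character. For $r=2$ and $\mathcal M_k=e^{-i\pi\theta_k}M_k$ we obtain, for every $n$,

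$$p_{jk}=2\cos\pi(\theta_j-\theta_k)+e^{-i\pi(\theta_j+\theta_k)}T_{jk}T_{kj}.$$

For $n=3$ this is (1.3). Under (S) alone, it gives $p_{jk}=2\cos\pi(\theta_j-\theta_k)$ for distinct $j,k$ in one cluster.

## 3 Holomorphy at the coalescence locus

**Definition 3.1.** A **datum** centred at $u^c$ is a quadruple $\mathfrak M=(\Theta,\mathbb S_1,\mathbb S_2,Z)$ with the following properties.

- $\Theta$ is diagonal.
- The $(j,k)$ entry of $\mathbb S_1-I$ vanishes unless $j\prec k$. That of $\mathbb S_2-I$ vanishes unless $k\prec j$.
- $Z(z)$ is holomorphic and invertible on the universal covering of $\mathbb C\setminus\{0\}$, the matrix $z\,\partial_zZ\,Z^{-1}$ is entire, and $Z(ze^{2\pi i})=Z(z)e^{-2\pi i\Theta}(\mathbb S_1\mathbb S_2)^{-1}$.

We identify matrices $Z$ that differ by an entire invertible left factor.

A solution $V$ satisfying (S) has a datum, with $Z=Y_1(z,u^0)$. Equivalently, $Z=z^Dz^\Lambda C$, where $D,\Lambda$ are the Levelt exponents at $z=0$ and $C$ is the central connection matrix.

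A subspace $L\subset\mathbb C^n$ is **invariant** if it is preserved by $U(u^c)$, $e^{2\pi i\Theta}$, $\mathbb S_1$ and $\mathbb S_2$. Let $\ell=\dim L$ and let $w=\sum w_Je_J$ generate $\wedge^\ell L$. Invertible matrices act on $w$ through their exterior powers. We write $\theta_J=\sum_{j\in J}\theta_j$, and similarly $u_J$.

Since $w$ is an eigenvector of the monodromy of $Z$, we have $Zw=z^{e_0(L)}h(z)$ with $h$ entire and $h(0)\neq0$. The number $e_0(L)$ is a sum of $\ell$ eigenvalues of $(z\,\partial_zZ\,Z^{-1})(0)$, that is, of $V$ when the datum comes from a solution. The numbers $-\theta_J$ with $w_J\ne0$ are congruent to $e_0(L)$ modulo $\mathbb Z$. Let $e_\infty(L)$ be the one with largest real part.

**Definition 3.2.** Put

$$\deg L=e_0(L)-e_\infty(L)\in\mathbb Z,\qquad\deg0=0,\qquad\kappa(\mathfrak M)=\max_{L\text{ invariant}}\deg L.$$

The datum is **semistable** if $\deg\mathbb C^n=0$ and $\kappa(\mathfrak M)=0$. A quotient $L_1/L_2$ of invariant subspaces is a **residual subquotient** if $U(u^c)$ has at least two distinct eigenvalues on it, none of multiplicity one.

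**Theorem 3.1.** *Let $V$ be a solution of (1.1), with $n$ arbitrary.*

1. *If (R) holds, then (S) holds and the datum of $V$ is semistable.*
2. *Suppose that (S) holds and that the datum is semistable and has no residual subquotient. Then (R) holds at every point of $\Sigma$ outside a proper analytic subset. In particular, (S) implies (R) if there is a simple index and the only invariant subspaces are $0$ and $\mathbb C^n$.*
3. *Suppose that exactly one cluster has more than one element. Then (R) holds if and only if (S) holds and the datum is semistable. If also $\theta_j-\theta_k\notin\mathbb Z$ for all distinct $j,k$ in that cluster, then (R) is equivalent to (S).*
4. *Suppose that at least two clusters have more than one element. Then some solution satisfies (S), has a semistable datum and has $\theta_j-\theta_k\notin\mathbb Z$ for distinct $j,k$ in each cluster, but does not satisfy (R).*

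### 3.1 Proof of Theorem 3.1

We use three standard facts about holomorphic vector bundles on $\mathbb P^1$.

- Every bundle is a sum of line bundles $\mathcal O(d_i)$. In particular $h^0(\mathcal E(-1))-h^0(\mathcal E^*(-1))=\deg\mathcal E$.
- In a holomorphic family over a connected manifold, $h^0$ is minimal outside a proper analytic subset.
- Where $h^0$ is minimal, there are local bases of global sections depending holomorphically on the parameter (Grauert).

#### Step 1. The bundles of a datum

Lemma A.1 in the Appendix gives matrices $X_\nu=H_\nu z^{-\Theta}e^{zU}$, for large $|z|$ and $u\in\mathbb D$, with $X_{\nu+1}=X_\nu\mathbb S_\nu$ and $H_\nu\sim\widehat H=I+O(z^{-1})$. The matrix $X_1Z^{-1}$ is single-valued. We take it as the transition function of a holomorphic family of bundles $\mathcal E_u$, $u\in\mathbb D$.

A **section** at $u$ is a column vector $f(z)$ such that $Zf$ is entire and $X_1f$ has at most a pole at infinity. Its expansion is the formal Laurent series $\hat f=\widehat H^{-1}X_1f$. With $f_{(1)}=f$ and $f_{(\nu+1)}=\mathbb S_\nu^{-1}f_{(\nu)}$, we have

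$$z^{-\Theta}e^{zU}f_{(\nu)}=H_\nu^{-1}X_1f\sim\hat f\quad\text{in }\mathcal S_\nu.\tag{3.1}$$

Let $\Gamma_m(u)=H^0(\mathcal E_u(m))$ be the space of sections with $\hat f=O(z^m)$. Equivalently, $Zf$ is entire and the left side of (3.1) is $O(z^m)$ in two consecutive sectors.

The matrices $\partial_zX_1\,X_1^{-1}$ and $z^{-1}\partial_kX_1\,X_1^{-1}$ are single-valued and bounded, hence holomorphic at infinity. Therefore $z\partial_z$ acts on sections and $\partial_k$ acts on holomorphic families of sections, with

$$\widehat{z\partial_zf}=(z\partial_z+\Theta-zU)\hat f,\qquad\widehat{\partial_kf}=(\partial_k-zE_k)\hat f.\tag{3.2}$$

The **dual datum** $\mathfrak M^*=(-\Theta,\mathbb S_1^{-T},\mathbb S_2^{-T},Z^{-T})$ is centred at $-u^c$, and its bundle at $-u$ is $\mathcal E_u^*$. Its invariant subspaces are the annihilators $L^\perp$. If $g$ is a section of the dual, then $g^Tf$ is a polynomial, equal to $\hat g^T\hat f$.

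#### Step 2. Invariant subspaces

**Lemma 3.1.** *For $u\in\Sigma$, an invariant subspace $L$ defines a subbundle $\mathcal E_u^L$ of degree $\deg L$, whose sections are those with values in $L$. These subbundles are the bundles of a datum $\mathfrak M^L$ of size $\ell$. Its invariant subspaces are those of $\mathfrak M$ contained in $L$, with the same degrees.*

*Proof.* We have $\mathbb S_\nu w=w$ and $e^{zU}w=e^{cz}w$ for some $c$. The vector $z^{-e_0}Zw$ is holomorphic and non-zero at $0$, and $z^{-e_\infty}e^{-cz}X_1w$ is holomorphic and non-zero at $\infty$. So the subspaces $ZL$ and $X_1L$ extend to a subbundle. The section $z^{-e_0}e^{-cz}w$ of its determinant has order $e_0-e_\infty$ at infinity and no other zero or pole. This gives the degree.

Group the indices according to their cluster and the class of $\theta_j$ modulo $\mathbb Z$. Then $L$ is the sum of its intersections with the corresponding coordinate subspaces. In each of them order the indices by increasing $\Re\theta_j$ and take an echelon basis. The resulting $n\times\ell$ matrix $K$ satisfies

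$$UK=KU^L,\qquad\mathbb S_\nu K=K\mathbb S_\nu^L,\qquad z^{-\Theta}K=K_\infty(z)z^{-\Theta^L},$$

where $U^L,\Theta^L$ are diagonal and $K_\infty$ is holomorphic of rank $\ell$ at infinity. Write $ZK=K_0(z)Z^L$, with $K_0$ a holomorphic frame of the subbundle over $\mathbb C$. Since $K_0$ has rank $\ell$ everywhere, $z\,\partial_zZ^L(Z^L)^{-1}$ is entire. Thus $(\Theta^L,\mathbb S_1^L,\mathbb S_2^L,Z^L)$ is a datum, and by (3.1) the map $f\mapsto Kf$ identifies its bundle with $\mathcal E_u^L$. $\square$

**Lemma 3.2.** *Let $f$ be a section at $u\in\Sigma$. The span $L$ of the values $f(z)$ is invariant. If the $k$-th component $\hat f_k$ is zero, then $f_k\equiv0$.*

*Proof.* Assume $f\neq0$, and let $w$ generate $\wedge^\ell L$. The Wronskian is

$$f\wedge z\partial_zf\wedge\dots\wedge(z\partial_z)^{\ell-1}f=\phi(z)w,\qquad\phi\not\equiv0.$$

The vector $\phi X_1w$ is meromorphic at infinity, while $X_1w$ solves a linear system with coefficients holomorphic there. Taking the component of highest growth shows that $\phi'/\phi$ is holomorphic at infinity. Hence $X_1w=e^{cz}z^\rho h(z)$ for some constants $c,\rho$, with $h$ holomorphic at infinity.

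Define $w_{(\nu)}$ as in (3.1). Then

$$(w_{(\nu)})_J\,z^{-\theta_J-\rho}e^{(u_J-c)z}\sim(\widehat H^{-1}h)_J\quad\text{in }\mathcal S_\nu.$$

The sector has opening greater than $\pi$. So $(w_{(\nu)})_J\ne0$ forces $u_J=c$ and $\theta_J+\rho\in\mathbb Z$, and the left side equals its expansion. The right side does not depend on $\nu$, so $w_{(1)}=w_{(2)}=w_{(3)}$. These facts say that $L$ is invariant.

If $\hat f_k=0$, the same holds for the derivatives of $f$, by (3.2). The expansion of the Wronskian is a non-zero scalar series times $z^{-\rho}z^{-\Theta}w$. Hence $w_J=0$ whenever $k\in J$, which means $L\subset\{v_k=0\}$. $\square$

#### Step 3. Tau functions and a reformulation of (R)

In this step $\deg\mathbb C^n=0$. We call $\mathfrak M$ **solvable at** $u$ if there are matrices $Y_\nu$ satisfying (2.1), with $Y_1Z^{-1}$ entire and invertible. This means that the columns of $Y_1^{-1}$ form a global frame of $\mathcal E_u$, normalized at infinity. Thus $\mathfrak M$ is solvable at $u$ if and only if $\Gamma_{-1}(u)=0$.

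In that case $Y_1$ is unique and holomorphic in $u$. By Liouville's theorem it solves (1.2) with

$$V=-\Theta+[F_1,U],\qquad V_k=[F_1,E_k].\tag{3.3}$$

Write $F_{ij}$ for the entries of $F_1$. From (1.2),

$$\partial_k\widehat Y=z[E_k,\widehat Y]+[F_1,E_k]\widehat Y,\qquad\text{hence}\qquad\partial_kF_{ij}=F_{ik}F_{kj}\quad(i,j\ne k).\tag{3.4}$$

For $\alpha\in\mathbb Z^n$ with $\sum\alpha_j=0$, let $\mathfrak M_\alpha$ be the datum obtained by replacing $\theta_j$ with $\theta_j+\alpha_j$. Near a given point of $\mathbb D$, take $N$ so large that $N\ge\max\alpha_j$ and $H^1(\mathcal E_u(N))=0$. Then $\Gamma_N(u)$ has dimension $n(N+1)$ and a holomorphic basis. Truncation of $\hat f$ defines

$$\rho_\alpha:\Gamma_N(u)\longrightarrow\bigoplus_j{\rm span}(z^{\alpha_j},\dots,z^N)\,e_j,\qquad\tau_\alpha(u):=\det\rho_\alpha.$$

The kernel is the space $\Gamma_{-1}$ of $\mathfrak M_\alpha$. So the holomorphic function $\tau_\alpha$ vanishes exactly where $\mathfrak M_\alpha$ is not solvable.

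Raising the bound $N$ in one component adds one basis element with a new leading term, and changes the determinant only by a unit. Hence $\tau_\alpha$ is well defined up to a unit, and is the function $\tau_0$ of $\mathfrak M_\alpha$. If $\tau_0\not\equiv0$, the formula $Y_1^{-1}e_k=\rho_0^{-1}e_k$ shows that $V$ and the coefficients of $\widehat Y$ are meromorphic on $\mathbb D$.

**Lemma 3.3.** *If $\tau_0\not\equiv0$, then $F_{jk}=\pm\tau_{e_k-e_j}/\tau_0$ for $j\neq k$, and the functions*

$$F_{kk}+\partial_k\log\tau_0,\qquad F_{jk}F_{kj}+\partial_j\partial_k\log\tau_0\quad(j\neq k)$$

*are holomorphic.*

*Proof.* Use the basis of $\Gamma_N$ in which $\rho_0$ is the identity. To obtain $\rho_{e_k-e_j}$, one replaces the coefficient of $z^0e_k$ by that of $z^{-1}e_j$. Up to sign, the determinant is the latter coefficient in $\widehat Y^{-1}e_k$, namely $-F_{jk}$.

Next choose a holomorphic family of sections $b$ with $\hat b=z^{N+1}e_k+O(z^N)$. Let $a(f)$ be the coefficient of $z^Ne_k$ in $\hat f$. By (3.2), $\nabla f=\partial_kf+a(f)b$ preserves $\Gamma_N$. Let $B$ be its matrix in a holomorphic basis. For $q=\rho_0f$, formula (3.2) gives

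$$\rho_0\nabla f=\partial_kq+Aq-\Pi q.$$

Here $A$ is holomorphic, and $\Pi q$ is $e_k$ times the coefficient of $z^{-1}e_k$ in $\hat f$. Taking $q=e_k$ shows that ${\rm tr}\,\Pi=-F_{kk}$. Therefore

$$\partial_k\log\tau_0={\rm tr}B-{\rm tr}A-F_{kk}.$$

The last assertion follows by applying $\partial_j$ and using (3.4). $\square$

For a datum of any degree, put $\delta(\mathfrak M)=\min_{u\in\Sigma}\dim\Gamma_{-1}(u)$.

**Lemma 3.4.** *A solution $V$ satisfies (R) if and only if it satisfies (S) and its datum has $\delta(\mathfrak M)=0$. In that case (R) holds outside a proper analytic subset of $\Sigma$.*

*Proof.* Assume (S). By (1.2), $Y_1(z,u)Y_1(z,u^0)^{-1}$ is entire and invertible, so $\mathfrak M$ is solvable near $u^0$. Hence (3.3) continues $V$ meromorphically to $\mathbb D$. Wherever $\mathfrak M$ is solvable, $V_{jk}/(u_k-u_j)=F_{jk}$ is holomorphic. This proves sufficiency and the last statement.

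Now assume (R) at $u^*\in\Sigma$. Theorem 1.1 of [CDG] says that the continued system has canonical solutions holomorphic in a full neighbourhood of $u^*$. They satisfy (2.1) at every point of it, with constant Stokes matrices obeying (S). They thus define a datum $\mathfrak M'$ which is solvable at $u^*$.

The meromorphic matrix (3.3) of $\mathfrak M'$ agrees with the continuation of $V$ near $u^*$, hence with $V$ near $u^0$. Uniqueness of canonical solutions near $u^0$ shows that $V$ satisfies (S) and has datum $\mathfrak M'$. $\square$

#### Step 4. The generic number of sections along the stratum

Choose a ball in $\Sigma$ on which the spaces $\Gamma_{-1}$ of $\mathfrak M$ and $\mathfrak M^*$ have minimal dimension and holomorphic bases. Let $W$ and $W^*$ be the sets of holomorphic families of their elements over this ball.

**Lemma 3.5.** *If $k$ is simple, then either $f_k\equiv0$ for all $f\in W$, or $g_k\equiv0$ for all $g\in W^*$.*

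*Proof.* Otherwise, by Lemma 3.2, there are $f\in W$ and $g\in W^*$ with $\hat f_k\not\equiv0$ and $\hat g_k\not\equiv0$. Since $k$ is simple, $\partial_k$ is tangent to $\Sigma$. If $\hat f_k=O(z^{-2})$, then (3.2) shows that $\partial_kf\in W$, and the leading power of its $k$-th component is higher by one. Repeating this, and doing the same for $g$, we may assume

$$\hat f_k=a(u)z^{-1}+\cdots,\qquad\hat g_k=b(u)z^{-1}+\cdots,\qquad ab\not\equiv0.$$

Then the polynomial $g^T\partial_kf$ has expansion $-ab\,z^{-1}+O(z^{-2})$, which is impossible. $\square$

**Proposition 3.1.** *Every datum satisfies $\delta(\mathfrak M)\ge\kappa(\mathfrak M)$. Equality holds if there is no residual subquotient.*

*Proof.* The inequality follows from $h^0(\mathcal E_u(-1))\ge h^0(\mathcal E_u^L(-1))\ge\deg L$. We prove equality by induction on $n$. We may assume $\delta>0$.

Suppose first that there is only one cluster, so that $U=\lambda I$ at $u\in\Sigma$. By (3.2), the operator $z\partial_z+\lambda z$ preserves $\Gamma_{-1}(u)$. Let $L$ be the span of all values of its elements, which is invariant by Lemma 3.2. At a generic $z$, the space $L$ is spanned by the values of these elements and of their derivatives, hence by the values of the elements alone. So $\mathcal E_u^L=\bigoplus\mathcal O(d_i)$ with all $d_i\geq1$, and

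$$\deg L=h^0(\mathcal E_u^L(-1))=\dim\Gamma_{-1}(u).$$

If there are several clusters, some index $k$ is simple, since $\mathbb C^n$ is not residual. In the first case of Lemma 3.5, the values of the elements of $W$ span a proper subspace $L$, which is invariant by Lemma 3.2. By induction,

$$\delta(\mathfrak M)=\delta(\mathfrak M^L)=\kappa(\mathfrak M^L)\le\kappa(\mathfrak M).$$

In the second case the same argument gives $\delta(\mathfrak M^*)=\kappa(\mathfrak M^*)$, since the dual has no residual subquotient either. Now $\delta(\mathfrak M)=\delta(\mathfrak M^*)+\deg\mathbb C^n$ and $\deg L=\deg L^\perp+\deg\mathbb C^n$. Hence $\delta(\mathfrak M)=\kappa(\mathfrak M)$. $\square$

**Remark 3.1.** A datum of degree zero centred at $u^c$ is also a datum centred at $u^0$, where every index is simple. Proposition 3.1, applied there, shows that it is the datum of a solution $V$ near generic points of $\mathbb D$ if and only if every invariant *coordinate* subspace has degree $\le0$.

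#### Step 5. Completion of the proof

Parts 1 and 2 follow from Lemma 3.4 and Proposition 3.1.

A residual subquotient requires two clusters with more than one element, which gives the first assertion of part 3. If the $\theta_j$ in the cluster are distinct modulo $\mathbb Z$, every invariant subspace is a coordinate subspace. Semistability then follows from Remark 3.1.

For part 4, first let $n=4$ and $u^c=(\lambda_1,\lambda_1,\lambda_2,\lambda_2)$. Let $\xi$ be irrational, let $E_{ij}$ be the matrix units, and put

$$U_0=\tfrac{\lambda_1+\lambda_2}2I+\tfrac{\lambda_1-\lambda_2}2(E_{12}+E_{21}+E_{34}+E_{43}),\qquad B=\xi(16E_{11}+6E_{23}+6E_{32}).$$

The eigenspaces of $U_0$ have bases $e_1\pm e_2$, $e_3\pm e_4$. The corresponding diagonal blocks of $B$ are $\xi\left(\begin{smallmatrix}8&\pm3\\\pm3&0\end{smallmatrix}\right)$, with eigenvalues $9\xi$ and $-\xi$. Choose $K$ such that $K^{-1}U_0K=U(u^c)$ and both diagonal blocks of $K^{-1}BK$ equal ${\rm diag}(9\xi,-\xi)$.

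Since $10\xi\notin\mathbb Z$, the system with matrix $K^{-1}(U_0+B/z)K$ has solutions $Y_\nu$ as in (2.1). Here $-\Theta={\rm diag}(9\xi,-\xi,9\xi,-\xi)$, and the Stokes matrices are as in Definition 3.1 [CDG, Sections 4 and 6]. Put

$$Z=z^DKY_1,\qquad D={\rm diag}(1,0,0,-1).$$

Then $z\,\partial_zZ\,Z^{-1}=D+z^D(zU_0+B)z^{-D}$ is a polynomial. Its eigenvalues at $z=0$ are $16\xi+1,\ 6\xi,\ -6\xi,\ -1$. We have obtained a datum of degree zero.

This datum has no proper non-zero invariant subspace. Indeed, as $\deg L\in\mathbb Z$, a sum of $\ell$ of the numbers $16,6,-6,0$ would equal a sum of $\ell$ of the numbers $9,9,-1,-1$. This does not happen for $\ell=1,2,3$. So the datum is semistable.

On the other hand, $f=Z^{-1}e_1=z^{-1}Y_1^{-1}K^{-1}e_1$ belongs to $\Gamma_{-1}(u^c)$. Every point of $\Sigma$ near $u^c$ has the form $u_j=p+qu_j^c$, with $q$ near $1$. The matrix $Z(z)Z(qz)^{-1}$ is entire, because it solves a linear equation in $q$ with coefficients entire in $z$. By (3.1), $e^{-pz}f(qz)$ belongs to $\Gamma_{-1}(u)$. Hence $\delta>0$.

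For a general pattern, place this datum on two indices from each of two clusters. On every remaining index add the rank one datum $Z=z^{-\theta_j}$, with generic $\theta_j$. All invariant subspaces of the direct sum are coordinate subspaces of degree zero, and still $\delta>0$. By Remark 3.1 this is the datum of a solution, and by Lemma 3.4 that solution does not satisfy (R). $\square$

## 4 The order of the tau function at the coalescence locus

Let $V$ satisfy (S), with datum $\mathfrak M$. Its Jimbo–Miwa–Ueno tau function is defined by $d\log\tau=-\sum_kF_{kk}\,du_k$. By Lemma 3.3, it extends holomorphically to $\mathbb D$ and equals $\tau_0$ locally, up to a unit. Put

$$\mathcal R=\Big\{\alpha\in\mathbb Z^n:\sum_{j\in\mathcal C}\alpha_j=0\text{ for each cluster }\mathcal C\Big\},\qquad\mathcal A=\{\alpha\in\mathcal R:\delta(\mathfrak M_\alpha)=0\}.$$

The data $\mathfrak M_\alpha$ all have the same invariant subspaces. If there is no residual subquotient, and in particular if only one cluster has more than one element, Proposition 3.1 gives

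$$\mathcal A=\{\alpha\in\mathcal R:\mathfrak M_\alpha\text{ is semistable}\}.$$

**Theorem 4.1.** *Let $V$ satisfy (S).*

1. *For every coalescence pattern, $\mathcal A$ is non-empty and the order of vanishing of $\tau$ along $\Sigma$ is*
$$m=\max_{c\in\mathbb R^n}\ \min_{\alpha\in\mathcal A}\Big(\tfrac12|\alpha|^2+c\cdot\alpha\Big).\tag{4.1}$$
2. *Suppose that $\mathcal C$ is the only cluster with more than one element. Let $u$ tend to a generic point of $\Sigma$ along a generic line. Then $V_{jk}V_{kj}$ has a finite limit for all $j,k\in\mathcal C$, and*
$$\sum_{j<k,\ j,k\in\mathcal C}V_{jk}V_{kj}\longrightarrow m.$$
3. *If moreover $\mathcal C=\{1,2\}$, then $m=\kappa(\kappa+|\theta_1-\theta_2|)$, where $\kappa=\kappa(\mathfrak M)$.*

### 4.1 Proof of Theorem 4.1

Choose $u^*\in\Sigma$ at which every $\tau_\alpha$, $\alpha\in\mathcal R$, has its smallest multiplicity on $\Sigma$. This excludes only countably many proper analytic subsets. Let ${\rm ord}$ be the multiplicity at $u^*$, extended to meromorphic germs, with ${\rm ord}\,0=\infty$. A partial derivative lowers ${\rm ord}$ by at most one. Put

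$$m(\alpha)={\rm ord}\,\tau_\alpha,\qquad\Phi_c(\alpha)=m(\alpha)+\tfrac12|\alpha|^2+c\cdot\alpha.$$

Then $m=m(0)<\infty$, and $m(\alpha)=0$ exactly when $\alpha\in\mathcal A$.

#### Step 1. For every $c$, the minimum of $\Phi_c$ on $\mathcal R$ is attained in $\mathcal A$

Suppose $0<m(\alpha)<\infty$, and let $P$ be the lowest homogeneous part of $\tau_\alpha$ at $u^*$. Since $\tau_\alpha$ vanishes to order $m(\alpha)$ along $\Sigma$, we have $\sum_{k\in\mathcal C}\partial_kP=0$ for every cluster $\mathcal C$.

There are distinct $j,k$ in one cluster with $\partial_j\partial_k\log P\ne0$. Otherwise $\partial_j^2\log P=0$ for all $j$, and $P$ would be constant. Apply Lemma 3.3 to $\mathfrak M_\alpha$. The product $F_{jk}F_{kj}$ has order exactly $-2$, so with $\beta=e_j-e_k$,

$$m(\alpha+\beta)+m(\alpha-\beta)-2m(\alpha)=-2.$$

Since $|\beta|^2=2$, this says

$$\Phi_c(\alpha+\beta)+\Phi_c(\alpha-\beta)=2\Phi_c(\alpha).\tag{4.2}$$

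Because $m(\alpha)\ge0$, the set of minimizers of $\Phi_c$ is finite and non-empty. Take a minimizer $\alpha$ of largest norm. If $m(\alpha)>0$, then (4.2) shows that both $\alpha\pm\beta$ are minimizers, and one of them has larger norm. So $\alpha\in\mathcal A$, and

$$\min_{\alpha\in\mathcal A}\Big(\tfrac12|\alpha|^2+c\cdot\alpha\Big)=\min_{\mathcal R}\Phi_c\le\Phi_c(0)=m.\tag{4.3}$$

#### Step 2. For some $c$, the minimum of $\Phi_c$ is attained at $0$

For $i\ne j$ put $d_{ij}=1+{\rm ord}\,F_{ij}$. By (3.4), $d_{ik}+d_{kj}\ge d_{ij}$ for distinct $i,j,k$. By Lemma 3.3, $d_{ij}+d_{ji}\ge0$. So every closed walk on the indices has non-negative total weight. Let $c_i$ be the least weight of a walk starting at $i$, the empty walk included. Then $c_i\le d_{ij}+c_j$, that is,

$${\rm ord}\,F_{ij}\ge-1+c_i-c_j.$$

Define $\widetilde Y_{ij}=\widehat Y_{ij}/\widehat Y_{jj}$. For $i\ne j$, equation (3.4) with $k=j$ gives

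$$z\widetilde Y_{ij}=F_{ij}-\partial_j\widetilde Y_{ij}+\widetilde Y_{ij}\sum_{l\neq j}F_{jl}\widetilde Y_{lj}.$$

By induction on $a$, the coefficient of $z^{-a}$ in $\widetilde Y_{ij}$ has order at least $-a+c_i-c_j$. This bound is stable under matrix products, so it also holds for $\widetilde Y^{-1}$.

Where $\tau_0\ne0$, the space $\Gamma_N$ consists of the sections $Y_1^{-1}p$, with $p$ a polynomial vector of degree at most $N$. In the monomial basis $\rho_0$ is unipotent. Thus $\tau_\alpha/\tau_0$ is, up to sign, the determinant of the map sending $p$ to the truncation of $\widehat Y^{-1}p$. A diagonal series $I+O(z^{-1})$ acts unipotently on the target, so we may replace $\widehat Y$ by $\widetilde Y$.

The rows of this determinant are indexed by $(i,a)$ with $\alpha_i\le a\le N$, and the columns by $(j,b)$ with $0\le b\le N$. The entry is the coefficient of $z^{a-b}$ in $(\widetilde Y^{-1})_{ij}$, of order at least $(a+c_i)-(b+c_j)$. Summing over rows and columns,

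$$m(\alpha)-m(0)\ge-\sum_i\Big(\frac{\alpha_i(\alpha_i-1)}2+c_i\alpha_i\Big)=-\tfrac12|\alpha|^2-c\cdot\alpha.$$

So equality holds in (4.3) for this $c$. This proves part 1.

#### Step 3. The limits

Let $P$ be the lowest homogeneous part of $\tau$ at a point $u^*\in\Sigma$ of multiplicity $m$. Let $u=u^*+st$, with $P(t)\ne0$ and $s\to0$. By (3.3) and Lemma 3.3, for distinct $j,k\in\mathcal C$,

$$V_{jk}V_{kj}=-(u_j-u_k)^2F_{jk}F_{kj}\longrightarrow(t_j-t_k)^2\,\partial_j\partial_k\log P(t).$$

The polynomial $P$ depends only on the differences of the $t_j$, $j\in\mathcal C$. Hence the sum of these limits over $j<k$ is $-\sum_{j,k}t_jt_k\,\partial_j\partial_k\log P$. By homogeneity this equals $m$, which proves part 2.

#### Step 4. Two coalescing eigenvalues

If $\kappa=0$, then $m=0$ by Proposition 3.1. Let $\kappa>0$, and let $L$ be invariant of degree $\kappa$. Write $L=L_0\oplus\mathbb C^J$, with $L_0\subset{\rm span}(e_1,e_2)$ and $J\subset\{3,\dots,n\}$. By Remark 3.1, $L_0$ is a line different from the axes. Its invariance gives $\theta_1-\theta_2\in\mathbb Z$.

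Write $\deg_s$ for the degree in the datum shifted by $s(e_1-e_2)$. Then

$$\deg_sL=\min(a+s,\,b-s),\qquad a=e_0(L)+\theta_J+\theta_1,\quad b=e_0(L)+\theta_J+\theta_2,\tag{4.4}$$

and $\{a,b\}=\{\kappa,\kappa+|\theta_1-\theta_2|\}$. So the shifted datum is not semistable for $-a<s<b$.

We claim that it is semistable for $s=-a$ and $s=b$, where $\deg_sL=0$. Let $L'=L_0'\oplus\mathbb C^{J'}$ be invariant.

- If $\dim L_0'$ is $0$ or $2$, then $L'$ is a coordinate subspace and $\deg_sL'=\deg L'\le0$.
- If $L_0'=L_0$, then $\deg_sL'-\deg_sL=\deg L'-\deg L\le0$.
- If $L_0'$ is another line, the first case applies to $L\cap L'$ and $L+L'$. The map $\mathcal E^L\oplus\mathcal E^{L'}\to\mathcal E^{L+L'}$ is generically surjective with kernel $\mathcal E^{L\cap L'}$. So $\deg_sL+\deg_sL'\le\deg_s(L\cap L')+\deg_s(L+L')\le0$.

This proves the claim. Formula (4.1) now reads $m=\max_\gamma\min_s(s^2+\gamma s)$, where $s$ runs over a set containing $-a$ and $b$ but nothing between them. For $\gamma=a-b$ we have $s^2+\gamma s=(s+a)(s-b)+ab\ge ab$ on this set. For any $\gamma$, the average of the values at $-a$ and $b$, with weights $b$ and $a$, is $ab$. Hence $m=ab$. $\square$

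## 5 Applications

### 5.1 The sixth Painlevé equation

Let $n=3$, with clusters $\{1,2\}$ and $\{3\}$. By [DG, Proposition 2.1],

$$V=(u_3-u_1)^\Theta\,\Omega(x)\,(u_3-u_1)^{-\Theta},\qquad x=\frac{u_2-u_1}{u_3-u_1}.$$

So (R) means that $\Omega$ is holomorphic at $x=0$ with $\Omega_{12}(0)=\Omega_{21}(0)=0$. This is the property studied in [DG, Section 4]. For PVI, the eigenvalues of $V$ are $0$ and $(\pm\theta_\infty-\theta_1-\theta_2-\theta_3)/2$. Call an eigenvalue $\mu$ **exceptional** if $\mu+\theta_1$ and $\mu+\theta_2$ are non-zero integers of the same sign.

**Corollary 5.1.** *If (S) holds, then $\Omega$ is meromorphic at $x=0$, and either (R) holds or*

$$\lim_{x\to0}\Omega_{12}\Omega_{21}=(\mu+\theta_1)(\mu+\theta_2)$$

*for an exceptional eigenvalue $\mu$. Conditions (R) and (S) are equivalent for all solutions $\Omega$ with given diagonal and eigenvalues if and only if no eigenvalue is exceptional.*

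*Proof.* Meromorphy was shown in the proof of Lemma 3.4. If (R) fails, then $\kappa>0$ and the limit is $ab$, with $a,b>0$ as in (4.4). If $J=\emptyset$, then $e_0(L)$ is an eigenvalue $\mu$, and $(a,b)=(\mu+\theta_1,\mu+\theta_2)$. If $J=\{3\}$, then $e_0(L)={\rm tr}V-\mu$ for an eigenvalue $\mu$, and $(a,b)=(-\mu-\theta_2,-\mu-\theta_1)$. This proves the first assertion and the "if" part.

Conversely, let $\mu$ be exceptional among the prescribed eigenvalues $\mu_1,\mu_2,\mu_3$. By duality we may assume that $\mu+\theta_1$ and $\mu+\theta_2$ are positive. Take Stokes matrices whose only off-diagonal entries are $1,1$ in positions $(3,1),(3,2)$ and $s_1,s_2\neq0$ in positions $(1,3),(2,3)$, placed in $\mathbb S_1$ or $\mathbb S_2$ as the order requires.

Both matrices fix $v=e_1-e_2$. So $v$ is an eigenvector of $M_0=e^{-2\pi i\Theta}(\mathbb S_1\mathbb S_2)^{-1}$, with eigenvalue $e^{2\pi i\mu}$. We have $\det M_0=\prod e^{2\pi i\mu_l}$, and ${\rm tr}M_0^{-1}$ is a non-constant affine function of $s_1+s_2$. We can therefore arrange that $M_0$ has eigenvalues $e^{2\pi i\mu_l}$.

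Write $M_0=C^{-1}e^{2\pi i\Lambda}C$ with $Cv=e_1$, where $\Lambda$ is block diagonal, with one upper triangular block of constant diagonal for each eigenvalue of $M_0$. Choose an integer diagonal matrix $D$, non-increasing in each block, such that the diagonal entries of $D+\Lambda$ are the $\mu_l$. Then $Z=z^Dz^\Lambda C$ completes a datum of degree zero.

No proper non-zero coordinate subspace is invariant, so by Remark 3.1 the datum comes from a solution. Since $e_0(\mathbb Cv)\in\mu+\mathbb Z_{\ge0}$, we have $\deg\mathbb Cv>0$. Thus (R) fails. $\square$

### 5.2 Dubrovin–Frobenius manifolds

For a semisimple Dubrovin–Frobenius manifold the matrix $V$ is skew-symmetric. Apart from one explicit configuration, the Stokes matrix alone then decides (R) in codimension one.

**Corollary 5.2.** *Let $V^T=-V$, let $\{1,2\}$ be the only cluster with more than one element, and put $G=\mathbb S_1+\mathbb S_1^T$. Suppose that neither $e_1+ie_2$ nor $e_1-ie_2$ is an eigenvector of $G$. Then (R) holds if and only if $G_{12}=0$. In particular, (R) holds if $\mathbb S_1$ is real, $G_{12}=0$, and $(G_{1l},G_{2l})\ne(0,0)$ for some $l\geq3$.*

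*Proof.* By skew-symmetry $\Theta=0$, and $Y_\nu(ze^{-i\pi})^TY_{\nu+1}(z)$ is constant. By (2.1) it equals $I$. Hence

$$\mathbb S_2=\mathbb S_1^{-T},\qquad Z(ze^{-i\pi})^TZ(z)=\mathbb S_1^{-1}\quad\text{for }Z=Y_1(z,u^0).$$

So (S) is equivalent to $G_{12}=0$. Assume that (S) holds and (R) fails, so that $W\neq0$. By these relations and (3.1), the map

$$f\longmapsto g(z)=\mathbb S_1^{-T}f(ze^{-i\pi})$$

sends $W$ to $W^*$, with $\hat g(z)=\hat f(-z)$. Lemmas 3.2 and 3.5 then give $f_k\equiv0$ for all $f\in W$ and $k\ge3$.

Fix $u$ and a non-zero such $f$. Its values span an invariant subspace $L\subset{\rm span}(e_1,e_2)$. For $v\in L$, the vector $(\mathbb S_\nu-I)v$ lies in $L$ and its first two components vanish, so it is zero. Hence $Gv=2v$.

If $\dim L=2$, then $e_1\pm ie_2$ are eigenvectors of $G$. If $L=\mathbb Cv$, the polynomial $g^Tf$ is $O(z^{-2})$ and so vanishes. This gives $v^Tv=0$, so $v$ is proportional to one of $e_1\pm ie_2$. Both cases contradict the hypothesis. $\square$

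## A Appendix

The following is the Malgrange–Sibuya theorem with parameters (compare [Mal] and [Co, Section 3]). We include a proof to show that coalescence causes no difficulty.

**Lemma A.1.** *For every datum there are $R>0$ and invertible matrices $H_\nu(z,u)$, holomorphic for $z\in\mathcal S_\nu$, $|z|>R$, $u\in\mathbb D$, with the following properties. They have a common asymptotic expansion $\widehat H=I+O(z^{-1})$, uniform in $u$. Moreover $H_3(z)=H_1(ze^{-2\pi i})$, and $X_\nu=H_\nu z^{-\Theta}e^{zU}$ satisfies $X_{\nu+1}=X_\nu\mathbb S_\nu$.*

*Proof.* On $\mathcal S_\nu\cap\mathcal S_{\nu+1}$, the matrix $J_\nu=z^{-\Theta}e^{zU}\mathbb S_\nu e^{-zU}z^\Theta$ is exponentially close to $I$, uniformly on $\mathbb D$. Identify $\mathcal S_3$ with $\mathcal S_1$. On each overlap put $K_{\nu+1}=I+\chi(J_\nu-I)$ and $K_\nu=K_{\nu+1}J_\nu^{-1}$, where the smooth cut-off $\chi(\arg z)$ passes from $1$ to $0$. Put $K_\nu=I$ elsewhere.

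Then $\beta=\partial_{\bar z}K_\nu\,K_\nu^{-1}$ is independent of $\nu$, exponentially small and holomorphic in $u$. For large $R$, the equation

$$\mathcal G(z)=I+\frac1\pi\int_{|\zeta|>R}\frac{\mathcal G(\zeta)\beta(\zeta)}{\zeta-z}\,d^2\zeta$$

is solved by a uniformly convergent Neumann series. Its solution is close to $I$, is holomorphic in $u$, and satisfies $\partial_{\bar z}\mathcal G=-\mathcal G\beta$ for $|z|>R$. Expanding the kernel gives its asymptotic series. The matrices $H_\nu=\mathcal GK_\nu$ have the required properties. $\square$
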